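# Topological Conway Moonshine

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a class in the $\mathrm{tmf}$-cohomology of the classifying space of Conway's group $\mathrm{Co}_0$, twisted by the Leech representation, which refines $\{24\Delta\}\in\pi_{24}\mathrm{tmf}$. Its $q$-expansion at $g$ is the trace of $g$ times the eta product of $g$, and it is a topological cusp form. No prime is inverted.

Johnson-Freyd predicted such a class from the antiholomorphic Conway superconformal field theory, and based his approach to Mathieu Moonshine on it. We prove this prediction Borel-equivariantly, for $\mathrm{Co}_0$. At the prime $2$ the class comes from the orbifold $\mathrm{SU}(2)^8/(\mathbb Z/2)^2$. At the prime $3$ it comes from a Landau–Ginzburg orbifold by the ternary Golay code.

## 1 Introduction

Conway's group $\mathrm{Co}_0=2.\mathrm{Co}_1$ is the automorphism group of the Leech lattice $\Lambda$. Put $V=\Lambda\otimes\mathbb R$ and
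$$\chi(g)=\operatorname{tr}(g|V),\qquad \eta_g(\tau)=q\prod_{m\ge1}\det(1-q^mg\,|\,V).$$
On the subgroup $\mathrm M_{24}$, the functions $\eta_g$ are Mason's eta products [Ma]. At the identity we have $\chi(1)\eta_1=24\Delta$, the smallest positive multiple of $\Delta$ that lifts to a topological modular form.

Duncan [D] constructed a holomorphic $\mathcal N=1$ superconformal field theory $V^{f\natural}$ with Conway symmetry, whose Ramond ground states form the representation $V$. Its reflection $\overline{V^{f\natural}}$ should represent $\{24\Delta\}$ [GJF]. If, as Segal, Stolz and Teichner expect, $\mathrm{TMF}$ classifies supersymmetric field theories, then the symmetry must be visible in topology too.

**Conjecture 1.1** (first halves of [JF, Conjectures 1.6 and 1.7]). *The class $\{24\Delta\}$ has a Conway-equivariant refinement, twisted by the anomaly of $\overline{V^{f\natural}}$. The refinement is a topological cusp form.*

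The proposal in [JF] for explaining Mathieu Moonshine is a statement about the product of this refinement with $\nu$. That paper points out that the refinement itself had not been constructed. Its calculations are Borel-equivariant and invert $2$.

On $\mathrm{Co}_0$, the anomaly is up to sign the generator $\frac{p_1}2(V)$ of $\mathrm H^4(\mathrm{Co}_0;\mathbb Z)\cong\mathbb Z/24$ [JFT]. The twisted Borel-equivariant group of degree $-24$ that should contain $\overline{V^{f\natural}}$ is $\mathrm{tmf}^0(B\mathrm{Co}_0^{\,V})$, the cohomology of the Thom space of $V$. The map $\mathrm{tmf}\to\mathrm{KO}[\![q]\!]$, the spin Thom isomorphism and Atiyah–Segal completion give each class in this group a *$q$-expansion* in $\mathrm{RO}(\mathrm{Co}_0)^\wedge[\![q]\!]$. Our main result is:

**Theorem 1.2.** *There is a class $y\in\mathrm{tmf}^0(B\mathrm{Co}_0^{\,V})$ whose $q$-expansion is*
$$q\,V\otimes\bigotimes_{m\ge1}\Lambda_{-q^m}V,\qquad\text{with character}\quad g\mapsto\chi(g)\,\eta_g(\tau).$$
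*It restricts on the bottom cell to $\{24\Delta\}$, and it lifts to the spectrum $\mathrm{Tcf}$ of topological cusp forms.*

By [JFT, Theorem 8.1], the twist restricts on $\mathrm M_{24}$ to the anomaly of Mathieu Moonshine. So the theorem also defines, at every prime, a Borel-equivariant class $\{24\Delta\}\nu$ of the kind studied in [JF].

Formally, $y$ is the product of $\Delta$, the Thom class of $V$, and the representation $V$. For $p\ge5$ this is a construction. At $p=2$ and $p=3$ the first two factors do not exist: $\Delta$ is not a homotopy class, and $V$ is not string. We do not attack the Atiyah–Hirzebruch spectral sequence there. Instead we build the class geometrically on Sylow subgroups, by gauging finite groups in $K(2)$-local $\mathrm{tmf}$, and then extend it over the ordinary locus.

The theorem falls short of Conjecture 1.1 in two ways. It is Borel-equivariant, whereas the conjecture concerns genuinely equivariant $\mathrm{TMF}$. It is also stated for $\mathrm{Co}_0$ rather than $\mathrm{Co}_1$, which matters only at $p=2$. We make no claim about whether $y\nu$ vanishes on $\mathrm M_{24}$.

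Several ingredients have earlier sources.

- The constancy of Ramond-sector traces in $V^{f\natural}$ is due to Duncan and Mack-Crane [DMC].
- Orbifold relations among $\mathcal N=1$ theories of central charge $12$ are studied in [HPPV]. The description of $V^{f\natural}$ by the ternary Golay code appears in [CDR, GJF].
- Orbifold genera were interpreted by $K(2)$-local integration in [AF, G].
- Numerical consequences of topological modularity for orbifolds of powers of $V^{f\natural}$ are studied in [AKL, AOT].

Section 2 explains the physical origin of the constructions. Section 3 develops the tools, and Section 4 proves Theorem 1.2.

### 1.1 Notation

For a ring spectrum $R$, a compact Lie group $\Gamma$ and a virtual real representation $W$, write
$$R_\Gamma(W)=R^0(B\Gamma^W).$$
A stable equivariant map $S^W\to S^{W'}$ gives a class in $R_\Gamma(W-W')$. An example is the Euler class $a_W\in R_\Gamma(-W)$. If $W$ has dimension zero and is string over $B\Gamma$, the orientation of [AHR] gives a Thom class $u_W\in\mathrm{tmf}_\Gamma(W)$.

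A virtual finite $\Gamma$-set gives a class in the stable cohomotopy of $B\Gamma$. This class is a $p$-adic unit if the cardinality is prime to $p$.

We put $e(x)=e^{2\pi ix}$, $q=e(\tau)$, $\varphi(q)=\prod_{m\ge1}(1-q^m)$, and
$$\theta(y,q)=(y^{1/2}-y^{-1/2})\prod_{m\ge1}(1-q^my)(1-q^my^{-1}).$$
Thus $\theta(qy,q)=-q^{-1/2}y^{-1}\theta(y,q)$.

## 2 Two orbifold descriptions of $\overline{V^{f\natural}}$

This section is motivation only, and is not used in the proofs.

In the dictionary of [GJFW], the group manifold $\mathrm{SU}(2)$ corresponds to three antichiral fermions with supercurrent given by the Lie bracket. Eight copies give three blocks of eight fermions. Gauge the Klein four-group that changes the signs of two blocks at a time. By triality, the result is $\overline{V^{f\natural}}$. The symmetries visible in this description form a subgroup of odd index in $\mathrm{Co}_0$, which suffices at $p=2$.

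The theory $V^{f\natural}$ is also an extension of twelve copies of the $c=1$, $\mathcal N=2$ minimal model by the ternary Golay code. This description exhibits a Sylow $3$-subgroup. The Landau–Ginzburg form of the minimal model [W] contains both chiralities, so its orbifold gives $V^{f\natural}\otimes\overline{V^{f\natural}}$. The unwanted left-movers carry an action of a torus of rank twelve. We remove them by turning on a torus bundle over $(S^2)^{12}$ and integrating.

## 3 Characters of $K(2)$-local classes

In this section $p\in\{2,3\}$. Let $E$ be the Lubin–Tate theory of the supersingular elliptic curve in characteristic $p$. It receives a map from $L_{K(2)}\mathrm{tmf}$.

### 3.1 Thom classes and theta functions

For a spin representation $W$ of even dimension, set
$$\theta_W(\gamma)=\operatorname{str}_W(\gamma)\prod_{m\ge1}\det(1-q^m\gamma\,|\,W),$$
where $\operatorname{str}_W$ is the difference of the half-spin characters. This is a class function on the complexified group. We extend the notation multiplicatively to virtual representations.

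Call a compact abelian Lie group $D$ *admissible* if $\pi_0D$ is cyclic. Then $\mathrm H^3(BD;\mathbb Z)=0$. Every oriented representation $W$ of even dimension is a sum of complex lines $y_i$, and $\theta_W=\prod\theta(y_i,q)$. The spin structure supplies the square root $\prod y_i^{1/2}$.

For an elliptic curve $C$, put
$$C_D=\operatorname{Hom}(\hat D,C),\qquad \mathcal I(W)=\bigotimes_i y_i^*\mathcal I_0,$$
where $\mathcal I_0$ is the ideal of the origin. For the curve belonging to $E$, the group $E_D(W)$ consists of the sections of $\mathcal I(W)$ on the formal completion of $C_D$.

For the Tate curve $\mathbb C^\times/q^{\mathbb Z}$ there is a map $D_{\mathbb C}\to C_D$. We regard $\theta_W$ as a trivialization of the pullback of $\mathcal I(W)$. This makes sense even where $\theta_W$ vanishes as a function.

**Lemma 3.1.** *Let $D$ be admissible, and let $W$ be a difference of spin representations of the same even dimension, with a compatible string structure. There is a trivialization $s_W$ of $\mathcal I(W)$, defined for all elliptic curves and compatible with base change, such that:*

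1. *the class $u_W\in E_D(W)$ is the germ of $s_W$;*
2. *on the Tate curve, $s_W$ pulls back to $\theta_W$.*

*Proof.* Choose complex structures. The spin structure is then a square root $\delta$ of $\det W$. Add $\delta^{-1}-\delta$ to $W$. This summand is trivial as a real virtual representation, and changes both $u_W$ and $\theta_W$ by a sign. So we may assume that $\delta=1$. Then $c_1(W)=0$, and the string condition says that $c_2(W)=0$.

Let $\mathfrak a$ be the augmentation ideal of the complex representation ring of $D$. The class $c_1$ identifies $\mathfrak a/\mathfrak a^2$ with $\hat D$. The natural surjection $\operatorname{Sym}^2\hat D\to\mathfrak a^2/\mathfrak a^3$, followed by $c_2$, is minus the identity of $\operatorname{Sym}^2\hat D=\mathrm H^4(BD;\mathbb Z)$. Hence $W\in\mathfrak a^3$. So $W$ is an integral combination of products $(y_1-1)(y_2-1)(y_3-1)$.

Since $\mathrm H^3(BD;\mathbb Z)=0$, the string structure on $W$ is the one induced by this expression. For each triple product, the lemma is the theorem of Ando, Hopkins and Strickland [AHS]: the Thom class is the germ of the canonical cubical structure on $\mathcal I_0$, which on the Tate curve is the corresponding quotient of theta functions. Thom classes are multiplicative, and the lemma follows. ∎

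### 3.2 Gauging

Invert $p$ and choose a basis of $C[p^r]$, for large $r$. A commuting pair $(k,g)$ of elements of $p$-power order then determines a point of $C_{\langle k,g\rangle}$. Evaluating a class $y$ at this point gives its Hopkins–Kuhn–Ravenel character $y(k,g)$, which lies in the fibre of $\mathcal I(W)$ [HKR].

On the Tate curve we use the basis $(q^{1/p^r},e(1/p^r))$. If the pair lies in an admissible group, and $k=e(\kappa)$ lies in the identity component, then its point is the image of $gq^\kappa$.

**Definition 3.2.** Let $P\subset\mathrm{Co}_0$ be a $p$-subgroup, let $g\in P$ have order $n$, and let $y\in E_P(V)$. We say that $y$ has *index $c$ at $g$* if there is an algebraic section of $\mathcal I(V)$ over $\mathcal M_1(n)_{\mathbb Q}$ with two properties:

- it restricts to $y(1,g)$;
- its value at the point $g$ of the Tate curve is $c\,q\,\theta_V(g)$.

Multiplying $y$ by a finite $P$-set multiplies its index at $g$ by the number of fixed points of $g$.

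Now let $\tilde\Gamma\to\Gamma$ be a surjection whose kernel $K$ is a finite $p$-group. For $K(2)$-local $R$, the vanishing of Tate cohomology gives a natural integration map
$$\textstyle\int_K:R_{\tilde\Gamma}(W)\to R_\Gamma(W)$$
for every virtual representation $W$ of $\Gamma$. It commutes with restriction to subgroups of $\Gamma$. On characters it is given by
$$\Bigl(\int_Ky\Bigr)(k,g)=\frac1{|K|}\sum y(\tilde k,\tilde g),\tag{3.1}$$
where the sum runs over commuting lifts of $(k,g)$. See [G], or [L, §7.4]. These references treat $W=0$. Our twists are complex on the relevant abelian subgroups of $\Gamma$, so a choice of Thom class reduces to that case.

Suppose that $g$ commutes with a torus in $\Gamma$. Applying (3.1) at all torsion points of that torus gives the same formula in families along it. Indeed, a power series with bounded denominators that vanishes at all torsion points of the formal group is zero.

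In our applications, each summand of (3.1) is a rational multiple of a section $s_W$ from Lemma 3.1. The sum is therefore algebraic, and can be computed on the Tate curve. For pairs $(1,g)$ it is independent of the auxiliary basis vector, so it is defined over $\mathcal M_1(n)_{\mathbb Q}$.

### 3.3 From the supersingular point to the cusp

**Lemma 3.3.** *Let $P\subset\mathrm{Co}_0$ be a $p$-subgroup. Suppose that $y\in(L_{K(2)}\mathrm{tmf})_P(V)$ has index $\chi(g)$ at every $g\in P$. Then $y$ lifts to a class in $(\mathrm{tmf}^\wedge_p)_P(V)$ whose $q$-expansion has character $\chi(g)\eta_g$.*

*Proof.* Put $X=BP^V$, $R=L_{K(1)}\mathrm{tmf}$ and $R'=L_{K(1)}L_{K(2)}\mathrm{tmf}$. The spectrum $\mathrm{Tmf}^\wedge_p$ is the fibre product of $R$ and $L_{K(2)}\mathrm{tmf}$ over $R'$. Since $X$ is connective, we may replace $\mathrm{tmf}$ by $\mathrm{Tmf}$. So we must show that $y$ maps to zero in $(R'/R)^0(X)$.

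We recall some facts from [B, §§7–8]. Let $\mathbb V$ be the ring of functions on the Igusa tower over the ordinary locus, including the cusp. Let $\mathbb V'$ be its analogue over the punctured formal neighbourhood of the supersingular point. Then
$$\pi_*L_{K(1)}(\mathrm{KO}\wedge R)=\mathrm{KO}_*\hat\otimes\,\mathbb V,$$
and likewise for $R'$ and $\mathbb V'$. The rings $\mathbb V/p$ and $\mathbb V'/p$ are ind-Galois extensions of $\mathbb F_p[j^{-1}]$ and $\mathbb F_p(\!(j)\!)$, with group $\mathbb Z_p^\times/\pm1\cong\mathbb Z_p$. In particular $\mathbb M=\mathbb V'/\mathbb V$ is $p$-complete and torsion-free.

It follows that $L_{K(1)}(\mathrm{KO}\wedge R'/R)$ is a completed sum of copies of $\mathrm{KO}$. Also $X$ is $K(1)$-locally dualizable. If $\psi$ generates the Galois group, we obtain an exact sequence
$$\mathrm{KO}^{-1}(X)\hat\otimes\mathbb M\xrightarrow{\psi-1}\mathrm{KO}^{-1}(X)\hat\otimes\mathbb M\to(R'/R)^0(X)\to\mathrm{KO}^0(X)\hat\otimes\mathbb M.$$
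The $p$-completion of $\mathrm{KO}^{-1}(X)$ is a finite $\mathbb F_p$-vector space. Semilinear representations have no higher Galois cohomology, so $\psi-1$ is onto with $\mathbb V'$ in place of $\mathbb M$. It is therefore onto for $\mathbb M$.

Thus $(R'/R)^0(X)$ embeds in $\mathrm{RO}(P)\otimes\mathbb M$. By taking characters, it embeds in a product of copies of $\mathbb M\otimes\mathbb Q_p(\zeta)$ indexed by $g\in P$, where $\zeta$ is a root of unity of order $|P|$.

Over $\mathbb V'$ the formal group is identified with $\hat{\mathbb G}_m$. The $g$-component of $y$ is its value at the canonical point of order $n$, divided by the spin Thom class. The map $\mathbb V'\to\pi_0L_{K(1)}(\mathrm{KU}\wedge E)$ is injective, so this value can be computed in $E$-theory. By hypothesis, it is the $p$-adic modular function attached to an algebraic section over $\mathcal M_1(n)_{\mathbb Q}$.

The cusps at which the marked point lies in the formal group correspond to the generators $g'$ of $\langle g\rangle$. The expansion at such a cusp is $\chi(g')\eta_{g'}$, which has no pole. So the component lies in $\mathbb V\otimes\mathbb Q_p(\zeta)$, and its image in $\mathbb M\otimes\mathbb Q_p(\zeta)$ is zero.

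Hence $y$ lifts. The $q$-expansion of the lift is computed by evaluating these same components at the cusp. ∎

## 4 Constructing the class

For each prime $p$, let $P$ be a Sylow $p$-subgroup of $\mathrm{Co}_0$. We will construct $y_p\in(\mathrm{tmf}^\wedge_p)_P(V)$ whose $q$-expansion has character $\chi(g)\eta_g$. Recall that
$$|\mathrm{Co}_0|=2^{22}\cdot3^9\cdot5^4\cdot7^2\cdot11\cdot13\cdot23.$$

### 4.1 The class for $p\ge5$

The class $\frac{p_1}2(V)$ is killed by $24$, so $V|_P$ is string. The representation $V$ is rational. By the Ritter–Segal theorem [S], $V|_P$ is therefore the linearization of a virtual $P$-set $b$. Finally, $\Delta\in\pi_{24}\mathrm{tmf}^\wedge_p$. Put
$$y_p=b\cdot\Delta\cdot u_{V-24}.$$
The Thom class has $q$-expansion $\varphi(q)^{-24}\prod_m\det(1-q^mg)$, so $y_p$ has the required expansion.

### 4.2 The class when $p=2$

We first make a Sylow subgroup act on $\mathrm{SU}(2)^8$, after a small extension.

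Let $8_v,8_s,8_c$ be the three eight-dimensional representations of $\mathrm{Spin}(8)$. Let $\varsigma$ generate the kernel of $8_s$. It acts as $-1$ on $8_v$ and $8_c$. The group
$$\Gamma=\mathrm{Spin}(8)^3\rtimes S_3$$
has representations $U=U_1\oplus U_2\oplus U_3$ and $V_1\oplus V_2\oplus V_3$, where each $U_i$ is a copy of $8_v$ and each $V_i$ is a copy of $8_s$.

Let $e^i_1,\dots,e^i_8$ be an orthonormal basis of $U_i$, the same for each $i$. The form
$$\Omega=\sum_a e^1_a\wedge e^2_a\wedge e^3_a$$
makes $U$ into the Lie algebra $\mathfrak{su}(2)^8$. Let $A=\{1,k_1,k_2,k_3\}$, where $k_i$ is $1$ in the $i$th factor of $\mathrm{Spin}(8)^3$ and $\varsigma$ in the other two.

**Lemma 4.1.** *For a suitable basis and a suitable isometry $V\cong V_1\oplus V_2\oplus V_3$, there is a subgroup $\tilde P\subset\Gamma$ that preserves $\Omega$ and maps onto $P$ with kernel $A$.*

*Proof.* Choose sublattices $L_1,L_2$ of $E_8$ that contain $2E_8$ and map to complementary maximal totally singular subspaces of $E_8/2E_8$. Up to scale, the Leech lattice is [LM]
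$$\{(a_1+b,\ a_2+b,\ a_3+b):\ a_i\in L_1,\ b\in L_2,\ a_1+a_2+a_3\in2E_8\}.$$

The stabilizer of $L_1$ in the commutator subgroup of the Weyl group has shape $2^{1+6}_+.A_8$ [ATLAS]. Its extraspecial subgroup $X$ acts trivially on $L_1/2E_8$ and on $E_8/L_1$. The subgroup that also preserves $L_2$ is a central extension $Y$ of $A_8$.

The Leech lattice is therefore preserved by the transformations
$$(x_1\ell,\ x_2\ell,\ x_3\ell)\,\pi,\qquad x_i\in X,\quad x_1x_2x_3=\pm1,\quad\ell\in Y,\quad\pi\in S_3.$$
They form a group $M$ of order $2^{15}\cdot|A_8|\cdot6$. This is divisible by $2^{22}$, so we may assume that $P\subset M$.

Let $\hat X\subset\mathrm{Spin}(8)$ be the preimage of the diagonal subgroup of $\mathrm{SO}(8_v)$. It acts on $8_s$ through the unique faithful irreducible representation of $2^{1+6}_+$. Choose an isometry $E_8\otimes\mathbb R\cong8_s$ under which its image is $X$.

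Let $\hat Y$ be the commutator subgroup of the preimage of $Y$. It is a perfect central extension of $A_8$. Since it normalizes $\hat X$ and acts nontrivially on it, it permutes the eight axes of $8_v$ as $A_8$. The stabilizer of an axis is perfect. After changing the signs of some basis vectors, $\hat Y$ thus acts on $8_v$ by permutation matrices.

The preimage of $M$ in $\Gamma$ consists of the elements $(x_1\ell,x_2\ell,x_3\ell)\pi$ with $x_i\in\hat X$, $\ell\in\hat Y$, and $x_1x_2x_3$ central. Each such element multiplies $\Omega$ by a sign. The kernel of the map to $M$ is $\{1,\varsigma\}^3$, and the subgroup of this kernel fixing $\Omega$ is $A$, of index two. Take $\tilde P$ to be the stabilizer of $\Omega$ in the preimage of $P$. ∎

The group $\tilde P$ acts on $\mathrm{SU}(2)^8$ by automorphisms. Left translation identifies the tangent bundle equivariantly with $U$. The Pontryagin–Thom construction gives a stable equivariant map
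$$[\mathrm{SU}(2)^8]:S^U\to S^0.$$

Triality preserves $\frac{p_1}2$, so $8_s-8_v$ is string over $B\mathrm{Spin}(8)$. The bundle $V-U$ over $B\Gamma$ is its transfer along a threefold covering. It is string because $B\mathrm{String}\to B\mathrm O$ is an infinite loop map. Define
$$y'_2=\int_A[\mathrm{SU}(2)^8]\cdot u_{V-U}\ \in\ (L_{K(2)}\mathrm{tmf})_P(V).$$

**Proposition 4.2.** *Up to an overall sign, $y_2'$ has index $\epsilon(g)\chi(g)$ at every $g\in P$, for some homomorphism $\epsilon:P\to\{\pm1\}$.*

*Proof.* Choose spin structures on $U$ and $V$ over $B\Gamma$ compatible with the string structure. Each of the three copies of $\varsigma$ maps to $-1\in\mathrm{Spin}(V)$. So $A$ maps trivially, and the spin structure on $V$ descends to $P$. It differs from the one inherited from $\mathrm{Co}_0$ by a homomorphism $P\to\{\pm1\}$. We may therefore use it to compute indices.

The lifts of $(1,g)$ are the commuting pairs $(k,\gamma)$ with $k\in A$ and $\gamma$ above $g$. We evaluate the two factors of the integrand at such a pair.

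*The group manifold.* Put $B=\langle k,\gamma\rangle$ and write $U=U^B\oplus U'$. The Euler class $a_{U'}$ is invertible at $(k,\gamma)$. The product $a_{U'}[\mathrm{SU}(2)^8]$ lies in the $B$-equivariant stable stem of degree $\dim U^B$.

If $U^B\ne0$, this group is finite and the value is zero. If $U^B=0$, the value is the number of fixed points of $B$ on $\mathrm{SU}(2)^8$.

Every automorphism of $\mathfrak{su}(2)^8$ fixes a nonzero vector, so $k=1$ contributes nothing. Suppose that $k=k_3$; the other cases are the same. Then $\gamma$ preserves the third block, on which it acts by some $\gamma_3\in\mathrm{Spin}(8)$. The fixed locus of $k$ is a torus with Lie algebra $U_3$. The value is thus
$$\det(1-\gamma\,|\,U_3)=c^2,\qquad c=\operatorname{tr}(\gamma_3|8_s)-\operatorname{tr}(\gamma_3|8_c).\tag{4.1}$$
This formula also covers the case in which the value vanishes.

*The Thom class.* Assume $c\neq0$. Let $t$ lie in the maximal torus of $\mathrm{Spin}(8)$, with weights $y_1^{\pm1},\dots,y_4^{\pm1}$ on $8_v$. Put $x=(y_1y_2y_3y_4)^{1/2}$ and $\kappa=(\frac12,\frac12,\frac12,\frac12)$, so that $e(\kappa)=\varsigma$.

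Replacing $t$ by $tq^\kappa$ multiplies the weights $x^{\pm1}$ of $8_s$ by $q^{\pm1}$, and fixes the other six. Hence
$$\theta_{8_s}(tq^\kappa)=-q^{-1/2}x^{-1}\theta_{8_s}(t),\qquad\theta_{8_v}(tq^\kappa)=q^{-1}x^{-1}\prod_{m\geq 1}\det(1-q^{m-1/2}t\,|\,8_v).\tag{4.2}$$

If $\gamma$ preserves all three blocks, conjugate it into a maximal torus and apply (4.2) to the first two.

If $\gamma$ exchanges those two blocks, conjugate its first two components to $(t,1)$. Then $\gamma$ commutes with the diagonal torus, which contains $k$, and together they generate an admissible group. On the two blocks, the theta functions are those of a single block with nome $q^2$, up to a constant sign. So (4.2) applies with $q^2$ in place of $q$.

In both cases Lemma 3.1 gives
$$u_{V-U}(k,\gamma)=\pm\frac{q\,\theta_V(g)}{c\,\Pi},\qquad\Pi=\prod_{m\ge1}\det(1-q^m\gamma\,|\,U_3)\,\det(1-q^{m-1/2}\gamma\,|\,U_1\oplus U_2).$$
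The sign depends only on whether $g$ exchanges blocks.

We claim that $\Pi=1$. Consider a cycle of length $n$ of $\gamma$ on the eight copies of $\mathfrak{su}(2)$. On one copy in the cycle, $\gamma^n$ is a rotation that preserves the axis of $k$. Since $c\ne0$, it reverses that axis. It therefore has eigenvalues $1$ and $-1$ on the perpendicular plane. The cycle contributes
$$\prod_{m\ge1}(1+q^{nm})(1-q^{n(2m-1)})=1,$$
which proves the claim.

*The sum.* By (4.1), the pair $(k_3,\gamma)$ contributes $\pm c\,q\theta_V(g)$. As $\gamma$ runs over the four lifts of $g$, the element $\gamma_3$ takes each of two values, differing by $\varsigma$, twice. The average of $c$ is therefore $\operatorname{tr}(g|V_3)$.

The element $k_i$ commutes with the lifts of $g$ exactly when $g$ preserves $V_i$. Summing over these $i$ in (3.1) gives $\pm\chi(g)$, where the sign is a fixed sign times a character of the block permutation. ∎

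If $\epsilon\ne1$, multiply $y_2'$ by the virtual set $[P/\ker\epsilon]-1$, whose fixed-point count at $g$ is $\epsilon(g)$. After adjusting the overall sign, Lemma 3.3 produces $y_2$.

### 4.3 The class when $p=3$

The stabilizer of a deep hole of type $A_2^{12}$ in the Leech lattice gives a subgroup $3^6{:}2\mathrm M_{12}\subset\mathrm{Co}_0$ [CS, Chapters 23–24]. Here $3^6$ is the ternary Golay code, acting by rotations of the twelve planes, and $2\mathrm M_{12}$ acts by automorphisms of the Dynkin diagram. This subgroup has order divisible by $3^9$.

So we may write $V=\mathbb C^J$, with $|J|=12$, and $P=\mathcal C\rtimes Q$. The group $\mathcal C\subset\frac13\mathbb Z^J/\mathbb Z^J$ is a Golay code acting by $\operatorname{diag}(e(t_j))$, and $Q$ is a $3$-group permuting $J$.

We use the following standard facts about the code. It is self-dual. Its $24$ words of full weight are, up to sign, the rows of a Hadamard matrix $H$, and these rows span it. The columns of $H$ likewise span a Golay code, whose words of full weight are the columns and their negatives.

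Since $|Q|$ is odd, we can choose the signs so that $Q$ permutes the set $I$ of rows. We have $HH^{\mathsf T}=12$, and $Ht\in\mathbb Z^I$ for $t\in\mathcal C$. Let $\mathsf G\subset\mathbb Z^I$ be the lattice of vectors that reduce modulo $3$ into the column code.

**Lemma 4.3.** *The lattice $\mathsf D=\frac16H^{\mathsf T}\mathsf G$ is the union of $D_{12}=\{v\in\mathbb Z^J:\sum v_j\text{ even}\}$ and one of its cosets in $(\frac12+\mathbb Z)^J$.*

*Proof.* The vectors $\frac12H(e_j\pm e_{j'})$ of $\mathsf G$ map to $e_j\pm e_{j'}$. The vector $3e_i$ maps to half of a row of $H$. These images generate a lattice of the stated form, which has covolume $1$. The covolume of $\mathsf D$ is $3^6\cdot12^6/6^{12}=1$. ∎

Put
$$\tilde T=\mathbb R^I/2\mathbb Z^I,\qquad K=\tfrac23\mathsf G/2\mathbb Z^I,\qquad T=\tilde T/K.$$
Write $x$ for the coordinate on $\tilde T$. The map $z=\frac12H^{\mathsf T}x$ identifies $T$ with $\mathbb R^J/2\mathsf D$. Define
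$$\tilde\Gamma=(\tilde T\times\mathcal C)\rtimes Q,\qquad\Gamma=(T\times\mathcal C)\rtimes Q.$$
Consider the four monomial representations
$$A_1=\mathbb C^I_x,\qquad A_2=\mathbb C^I_{2x},\qquad B=\mathbb C^J_{z+t},\qquad V=\mathbb C^J_t,$$
where the subscript gives the diagonal weights. The last two are representations of $\Gamma$. Squaring each coordinate defines an equivariant map $\mathrm{sq}:S^{A_1}\to S^{A_2}$.

**Lemma 4.4.** *The virtual representation $W=(V-B)-(A_1-A_2)$ is string over $B\tilde\Gamma$.*

*Proof.* The cohomology of $B\tilde\Gamma$ has no $2$-torsion. The determinant of each of the four representations has a square root, so each is spin. It remains to show that $p_1(W)=0$ after inverting $2$.

Away from $2$, the map $p_1:B\mathrm{SO}\to K(\mathbb Z[\frac12],4)$ is an infinite loop map, and so commutes with transfers. Regard $x$, $z$ and $t$ as classes in $\mathrm H^2$ with coefficients in the permutation lattices. Then $p_1(\mathbb C^J_z-\mathbb C^J_0)=\langle z,z\rangle$, and similarly for the other weights. Since $\langle z,z\rangle=3\langle x,x\rangle$, we find
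$$p_1(W)=\langle t,t\rangle-\langle z+t,z+t\rangle+3\langle x,x\rangle=-\langle x,Ht\rangle.$$
The class $Ht$ is zero, because $H$ induces the zero map $\mathcal C\to\mathbb R^I/\mathbb Z^I$. ∎

Define
$$Z=\int_K\mathrm{sq}\cdot u_W\ \in\ (L_{K(2)}\mathrm{tmf})_\Gamma(V-B).$$
We will use the coordinate $z'=z+4t$ on $\Gamma$. It is well defined because $4\mathbb Z^J\subset2\mathsf D$. In this coordinate, $B=\mathbb C^J_{z'}$.

Fix $g=(t,w)\in P$, and restrict to elements $(z',t,w)$ with $z'$ invariant under $w$. There is one coordinate of $z'$ for each cycle of $w$ on $J$. Along this family, write $Z=F(z')\,q\theta_V(g)$, where $F$ is meromorphic with poles along the zeros of $\theta_B$.

**Proposition 4.5.** *We have $F=\pm\frac12\chi(g)+F_1$, where $F_1$ is odd in each coordinate of $z'$. The sign does not depend on $g$.*

*Proof.* Each lift in (3.1) lies in a group generated by one element and the connected torus $\tilde T^w$. This group is admissible. On it, the relation $\mathrm{sq}\cdot a_{A_1}=a_{A_2}$ shows that $\mathrm{sq}$ is the section $1$ of the fractional ideal $\mathcal I(A_1-A_2)$. By Lemma 3.1, the integrand is $\theta_W$.

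The quintuple product identity reads
$$\frac{\theta(y^2,q)}{\theta(y,q)}=\frac1{\varphi(q)}\sum_{n\in\mathbb Z}\Bigl(\frac{12}n\Bigr)q^{(n^2-1)/24}y^{n/2}.$$
A cycle of $w$ of length $d$ contributes this expression with nome $q^d$, where $y$ is the product of the weights in the cycle. All cycle lengths are odd. Hence
$$\frac{\theta_{A_2}}{\theta_{A_1}}(x,w)=\frac{q^{-1/2}}{\varphi_w}\sum_{n\in(\mathbb Z^I)^w}\ \prod_i\Bigl(\frac{12}{n_i}\Bigr)\,q^{|n|^2/24}\,e\bigl(\tfrac12\langle n,x\rangle\bigr),\tag{4.3}$$
where $\varphi_w$ is the product of $\varphi(q^d)$ over the cycles. The matrix $H$ intertwines the two permutation representations of $w$, so $\varphi_w$ is the same for $I$ and $J$.

The commuting lifts are obtained by replacing $x$ by
$$x+\tfrac23b+\tfrac23\tau c,\qquad b\in\mathsf G/3\mathbb Z^I,\quad c\in\mathsf G^w/3(\mathbb Z^I)^w.$$
The shift by $b$ does not change $\theta_B$. The shift by $c$ moves $z$ by $\tau\mu$, where $\mu=\frac13H^{\mathsf T}c\in2\mathsf D$ has even coordinate sum. It multiplies $1/\theta_B$ by
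$$q^{|\mu|^2/2}e(\langle\mu,z+t\rangle)=q^{2|c|^2/3}\,e\bigl(2\langle c,x\rangle+\tfrac13\langle c,Ht\rangle\bigr).$$

Averaging (4.3) over $b$ keeps exactly the terms with $n\in\mathsf G$, by self-duality. A nonzero term has every $n_i$ prime to $6$. So $n$ is congruent modulo $3$ to a word $r=\pm He_j$, with $j$ fixed by $w$.

Put $n'=n+4c$. The term indexed by $(n,c)$ becomes
$$\prod_i\Bigl(\frac{-4}{n'_i}\Bigr)\cdot\prod_ir_i\cdot q^{|n'|^2/24}\,e\bigl(\tfrac12\langle n',x\rangle+\tfrac13\langle n',Ht\rangle\bigr)\cdot e\bigl(-\tfrac13\langle r,Ht\rangle\bigr).$$
Here we have used that $(\frac{12}{\cdot})=(\frac{-4}{\cdot})(\frac{-3}{\cdot})$ and that $c\equiv n'-r\pmod 3$. The pairs $(n,c)$ correspond bijectively to the pairs $(n',r)$, where $n'\in\mathsf G^w$ has odd entries and $r$ is as above. So the sum factors.

Any two columns of $H$ differ in six places, so $\prod_ir_i$ is a fixed sign. For $r=\pm He_j$, the last factor is $e(\mp4t_j)=e(\mp t_j)$. The sum over $r$ is therefore a fixed sign times
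$$\sum_{j:\,wj=j}\bigl(e(t_j)+e(-t_j)\bigr)=\chi(g).$$

For the sum over $n'$, put $v=\frac1{12}H^{\mathsf T}n'$. Write $n'=He_1+2m$ with $m\in\mathsf G$. Then $v$ runs over $(e_1+\mathsf D)^w$. Up to a fixed sign, $\prod(\frac{-4}{n_i'})$ equals $(-1)^{|m|^2}=(-1)^{|v-e_1|^2}$. By Lemma 4.3, this is $+1$ for integral $v$ and $-1$ for half-integral $v$. We obtain
$$F=\pm\chi(g)\,\frac{q^{-3/2}}{\varphi_w\,\theta_B}\sum_{v\in(e_1+\mathsf D)^w}(-1)^{|v-e_1|^2}\,q^{|v|^2/2}\,e(\langle v,z'\rangle).\tag{4.4}$$

The integral vectors in (4.4) are those with odd coordinate sum. Their contribution to the sum is even in each coordinate of $z'$.

The half-integral vectors are those on which $\sigma(v)=(-1)^{\sum(v_j-1/2)}$ takes one fixed value. Insert the projector $\frac12(1\pm\sigma(v))$ and sum over all $w$-invariant half-integral vectors. The first term is again even in each coordinate. The second is computed by the Jacobi triple product:
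$$\theta_B=\frac{q^{-3/2}}{\varphi_w}\sum_{v\in((\frac12+\mathbb Z)^J)^w}\sigma(v)\,q^{|v|^2/2}\,e(\langle v,z'\rangle).$$
It contributes $\pm\frac12\chi(g)$ to $F$. Since $\theta_B$ is odd in each coordinate, so is the rest of $F$. ∎

It remains to remove the torus. Let $\Sigma=(S^2)^J$, on which $P$ acts through $Q$. The Hopf fibration $(S^3)^J\to\Sigma$ is a $Q$-equivariant principal bundle with group $\mathbb R^J/4\mathbb Z^J$. Extend its structure group to $T$, and use the result as the $z'$-coordinate. This gives a map from the Borel construction $\Sigma_{hP}$ to $B\Gamma$.

Under this map, $B$ pulls back to $\bigoplus_j\mathcal O(4)_j$. On $S^2$, the real bundles $\mathcal O(4)$ and $TS^2$ are stably isomorphic. Using the same isomorphism on each factor identifies $B$ stably and equivariantly with $T\Sigma$. So we can integrate:
$$y_3'=\int_\Sigma Z\ \in\ (L_{K(2)}\mathrm{tmf})_P(V).$$

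Apply the fixed-point formula at $g=(t,w)$. The fixed locus $\Sigma^g$ has one copy of $S^2$ for each cycle of $w$. Let $d(w)$ be the number of cycles. The Euler classes of the moving parts of $B$ and $T\Sigma$ cancel, so the index of $y_3'$ is
$$\int_{\Sigma^g}F\cdot\operatorname{eul}(B^g).$$
The rational Euler class $\operatorname{eul}(B^g)$ is the product of the Chern roots corresponding to the coordinates of $z'$. Thus $F_1\cdot\operatorname{eul}(B^g)$ is even in each root, and integrates to zero. The integral is a Taylor coefficient of an algebraic section, so it is algebraic, as Definition 3.2 requires.

By Proposition 4.5, the index of $y_3'$ at $g$ is $\pm\frac12\,4^{d(w)}\chi(g)$. The $P$-set $\{1,2,3,4\}^J$ has $4^{d(w)}$ fixed points under $g$, and is a $3$-adic unit. Divide $y_3'$ by it, and multiply by $\pm2$. Lemma 3.3 now produces $y_3$.

### 4.4 Assembling the primes

*Proof of Theorem 1.2.* Put $G=\mathrm{Co}_0$ and $X=BG^V$. For each $p$, with $P$ the chosen Sylow subgroup, define
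$$\hat y_p=[G/P]^{-1}\operatorname{tr}_P^G(y_p)\ \in\ (\mathrm{tmf}^\wedge_p)^0(X).$$
The $q$-expansion of $y_p$ is restricted from $G$. By the projection formula, $\hat y_p$ has the expansion stated in the theorem, $p$-adically. In particular, it restricts on the bottom cell to the modular form $24\Delta$.

The inclusion $S^{24}\to X$ is a rational equivalence. So the classes $\hat y_p$ agree, in the arithmetic fracture square, with the rational class $24\Delta$. They therefore glue to a class $y\in\mathrm{tmf}^0(X)$.

The group $\mathrm{KO}^0(X)$ embeds in the product of its $p$-adic versions, so $y$ has the stated $q$-expansion. Since $\pi_{24}\mathrm{tmf}$ is torsion-free, its restriction to the bottom cell is $\{24\Delta\}$.

Finally, $\mathrm{Tcf}$ is the fibre of the constant-term map $\mathrm{Tmf}\to\mathrm{KO}$ of [HL]. The constant term of the expansion of $y$ is zero in $\mathrm{KO}^0(X)$. Hence $y$ lifts to $\mathrm{Tcf}^0(X)$. ∎
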